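\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\MSpec}{MSpec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cong}{Cong}
\DeclareMathOperator{\Frac}{Frac}
\newcommand\A{{\mathbb A}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Fun{{\mathbb F_1}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fd{{\mathfrak d}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\pr{\mathrm{pr}}
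\newcommand\til[1]{\widetilde{#1}}

\title[Closed morphisms with complete fibres]{Closed morphisms with complete fibres:\\ properness in \texorpdfstring{$\Fun$}{F1}-geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an arbitrary morphism of monoid schemes is universally closed, in the sense of Lorscheid and Ray, if and only if it is closed and has complete fibres. For a quasi-compact morphism, it suffices to test closedness after a single base change, either to the affine line or to the integers. For a separated morphism, universal closedness can be read off from the map of congruence spaces, with no base change at all. We show that the valuative criteria of Lorscheid and Ray for separated and proper morphisms fail as stated, and we repair them with one additional test object. Finally, we answer their question on weak congruence spaces in the negative.
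\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Zariski topology of a monoid scheme $X$ has too few closed sets to express separatedness or properness. Lorscheid and Ray (\cite{LR}) remedy this with a second space $\til X$, the \emph{congruence space}, whose points are prime congruences. They call a morphism $\varphi:Y\to X$ \emph{closed} if $\tilde\varphi:\til Y\to\til X$ is a closed map, and \emph{universally closed} if all its base changes are closed. Their study culminates in a valuative criterion (\cite[Theorem D]{LR}). It says that a quasi-compact morphism is universally closed exactly when all test diagrams, formed with valuation monoids, have a lift. It makes analogous assertions for separated and for proper morphisms.

One side of this criterion ranges over all base changes and the other over all valuation monoids. In this paper, we show that far less has to be tested, and we determine which hypotheses are needed. No finiteness condition is imposed on monoids or morphisms unless it is stated.

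\subsection*{Earlier works on properness}
Corti\~nas, Haesemeyer, Walker and Weibel introduce separated morphisms and valuation monoids in \cite{CHWW}. They define properness in the finite type case by a lifting property, which they compare with the one for the base extension to a field (\cite[Theorem 8.9]{CHWW}). Macpherson defines properness by extension problems in \cite{Mac}. He shows that, for morphisms locally of finite type over a Noetherian base, it is enough to pose these problems on the affine line. Sancho de Salas studies a cohomological notion of properness for finite posets in \cite{San}.

Our results have two classical models. A continuous map is universally closed if and only if it is closed with quasi-compact fibres (\cite[Chapter I, \S10.2]{Bou}). A universally closed morphism of usual schemes is quasi-compact, by an argument of Poonen (\cite[Tag 04XU]{Stacks}), and a quasi-compact morphism is universally closed if its products with \emph{all} affine spaces $\A^n$ are closed (\cite[Tag 05JX]{Stacks}).

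\subsection*{Universally closed morphisms}
A point $x\in X$ is the same as a morphism $\MSpec\Fun\to X$, and the \emph{fibre} $Y_x$ is the base change of $Y$ along it. We call a monoid scheme \emph{complete} if it is universally closed over $\Fun$. Our main result is the following (Theorem \ref{thm:main}).

\begin{thmA}\label{A}
For every morphism $\varphi:Y\to X$ of monoid schemes, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is universally closed;
\item $\varphi$ is closed and all its fibres are complete;
\item $\varphi$ is quasi-compact and every test diagram has a lift;
\item $\varphi$ is quasi-compact and $Y\times\A^1\to X\times\A^1$ is closed;
\item $\varphi$ is quasi-compact and the base extension $\varphi_\Z:Y_\Z\to X_\Z$ is a closed map of usual schemes.
\end{enumerate}
\end{thmA}

For quasi-compact $\varphi$, the equivalence of (1) and (3) is \cite[Theorem 6.6]{LR}. The equivalence of (1) and (2) is false for usual schemes: the squaring map $\A^1_{\mathbb C}-\{1\}\to\A^1_{\mathbb C}$ is closed and has finite fibres, but it is not universally closed.

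Quasi-compactness can be omitted from (4) if $\varphi$ is locally of finite type, or if $Y$ is a countable union of affine opens. In general it cannot be omitted from (3), (4) or (5), and no fixed set of base changes detects it (Example \ref{ex:long}).

The proof rests on a lemma about cones in rational vector spaces. It replaces a valuation without a lift by one that is generated over the base, up to roots, by at most one element. The same lemma gives a valuative criterion for morphisms that are merely closed (Theorem \ref{thm:closed}).

\subsection*{Separated morphisms}
According to \cite[Theorems C and D]{LR}, a quasi-separated morphism is separated if the image of $\tilde\Delta_\varphi$ is closed, or if test diagrams have at most one lift. Both assertions fail for two projective lines that meet in two points, and so does the criterion for properness (Example \ref{ex:cycle}). What these conditions describe is the separatedness of $\varphi_\Z$. To obtain the separatedness of $\varphi$, one needs in addition \emph{split diagrams}, which are formed with the two open points of $\MSpec(\Fun\times\Fun)$. The following combines Theorems \ref{thm:diagonal} and \ref{thm:separated}.

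\begin{thmA}\label{B}
For every morphism $\varphi:Y\to X$, the following are equivalent:
\begin{enumerate}
\item the image of $\tilde\Delta_\varphi$ is closed;
\item $\varphi$ is quasi-separated and every test diagram has at most one lift;
\item $\varphi_\Z$ is separated.
\end{enumerate}
The morphism $\varphi$ is separated if and only if these conditions hold and every split diagram has at most one lift.
\end{thmA}

Note that (1) carries no hypothesis of quasi-separatedness.

\subsection*{Proper morphisms}
For separated morphisms, base changes and valuations can be avoided altogether. We call a point of a topological space \emph{free} if its closure is infinite and all its immediate specializations are closed points. The following is contained in Theorem \ref{thm:topological}.

\begin{thmA}\label{C}
A separated morphism $\varphi:Y\to X$ is universally closed if and only if $\tilde\varphi$ is closed, its fibres over closed points are quasi-compact, and every free point of such a fibre specializes to at least three closed points.
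\end{thmA}

Thus, among separated morphisms of finite type, properness is a topological invariant of $\tilde\varphi$. Without separatedness, $\tilde\varphi$ does not determine universal closedness (Example \ref{ex:double}).

\subsection*{Weak congruence spaces}
Lorscheid and Ray leave open whether weak prime congruences define the same closed morphisms as prime congruences (\cite[Remark A.1]{LR}). They do not, already for the normalization of the cusp. In the affine case we determine all morphisms that are universally closed in the weak sense (Theorem \ref{thm:weak}).

\subsection*{Content overview}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:cones} contains the lemma on cones. Sections \ref{sec:closed} to \ref{sec:proper} treat closed, universally closed, separated and proper morphisms, in this order. Appendix \ref{sec:weak} is about weak congruence spaces. References to \cite{LR} follow the numbering of its arXiv version.

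\section{Preliminaries}\label{sec:prelim}

In this section, we recall what we need from \cite{CHWW} and \cite{LR}. From \cite{LR} we use only the definitions and the construction of the congruence space in its second section.

\subsection{Monoid schemes}
All monoids are commutative and pointed. A monoid is \emph{integral} if $0\ne1$ and its nonzero elements can be cancelled, and it is a \emph{pointed group} if these elements are moreover invertible. We write $\fm_A$ for the maximal ideal of $A$.

A nonempty affine monoid scheme has a unique closed point, to which every point specializes. Hence a morphism from an affine monoid scheme factors through every open subscheme that contains the image of the closed point. Likewise, every affine open of $\MSpec A$ is a principal open $D(h)=\MSpec A[h^{-1}]$.

A morphism is a \emph{closed immersion} if the inverse image of every affine open is affine and the pullback of sections to it is surjective. By the previous remarks, it suffices to check this on one affine open covering. A morphism $\varphi:Y\to X$ is \emph{separated} if the diagonal $\Delta_\varphi:Y\to Y\times_XY$ is a closed immersion, and \emph{quasi-separated} if $\Delta_\varphi$ is quasi-compact. It is \emph{locally of finite type} if it is locally given by maps $A\to B$ with $B$ finitely generated over $A$, and \emph{of finite type} if it is also quasi-compact. It is \emph{proper} if it is of finite type, separated and universally closed.

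For $x\in X$, there is a unique morphism $\chi_x:\MSpec\Fun\to X$ with image $x$, and it is a closed immersion. If $X=\MSpec A$, we also write $\chi_x$ for the map $A\to\Fun$, which sends exactly the elements of the prime ideal $x$ to $0$. The fibre $Y_x$ is the base change of $Y$ along $\chi_x$.

\subsection{Base extension}
Let $\Z[A]$ be the monoid ring of $A$ in which the zero of $A$ is identified with $0$. The scheme $X_\Z$ is glued from the $\Spec\Z[\Gamma U]$ for affine open $U\subset X$. Base extension preserves fibre products and open coverings. For a local ring $R$, morphisms $\Spec R\to X_\Z$ correspond naturally to morphisms $\MSpec R\to X$, where $R$ is viewed as a multiplicative monoid. Indeed, both factor through an affine open, where they are given by monoid maps $\Gamma U\to R$, and both factor through $D(h)$ exactly when $h$ becomes a unit. Taking for $R$ a field, we see that $X$ is quasi-compact if and only if $X_\Z$ is.

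\subsection{Congruence spaces}
A congruence $\fp$ on $A$ is \emph{prime} if $A/\fp$ is integral. The space $\Cong(A)$ of prime congruences has the topology generated by the sets $U_{a,b}=\{\fp\mid(a,b)\notin\fp\}$, whose complements are denoted by $V_{a,b}$. Specialization in $\Cong(A)$ is inclusion. The \emph{nullideal} of $\fp$ is the class of $0$. The prime congruences with nullideal $P$ are the congruence kernels of the maps
\[
A\longrightarrow A_P\longrightarrow (A_P^\times/H)\cup\{0\}
\]
that send non-units to $0$, and they correspond in this way to the subgroups $H$ of $A_P^\times$.

The spaces $\Cong(\Gamma U)$ glue to a functor $X\mapsto\til X$. Taking nullideals gives a continuous surjection $\pi:\til X\to X$, and $\til U=\pi^{-1}(U)$ for open $U\subset X$. The closed points of $\til X$ are the images $\tau(x)$ of the maps $\tilde\chi_x$, and every point $\fp$ specializes to $\tau(\pi(\fp))$. See \cite[Propositions 2.13, 2.14, 2.18 and 2.20]{LR}.

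\begin{lemma}\label{lem:immersion}
Let $\varphi:Y\to X$ be a morphism, $X'\to X$ a closed immersion and $Y'=Y\times_XX'$. Then $\til{X'}\to\til X$ and $\til{Y'}\to\til Y$ are closed embeddings, and $\til{Y'}=\tilde\varphi^{-1}(\til{X'})$. In particular, $\til{Y_x}=\tilde\varphi^{-1}(\tau(x))$, and $Y'\to X'$ is closed if $\varphi$ is.
\end{lemma}

\begin{proof}
Locally $\varphi$ is given by $f:A\to B$ and $X'=\MSpec A/\fc$. Then $\Cong(A/\fc)$ is the closed subspace of the prime congruences that contain $\fc$. The monoid $B\otimes_AA/\fc$ is the quotient of $B$ by the congruence generated by $f(\fc)$. A prime congruence of $B$ contains $f(\fc)$ if and only if its pullback contains $\fc$.
\end{proof}

The next lemma is the usual argument with the patch topology (\cite{Hoc}).

\begin{lemma}\label{lem:specialization}
The space $\Cong(A)$ is quasi-compact. A quasi-compact morphism $\varphi$ is closed if and only if specializations lift along $\tilde\varphi$. Specializations lift along $\tilde\varphi$ for every closed $\varphi$.
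\end{lemma}

\begin{proof}
Being a prime congruence is a conjunction of conditions that involve finitely many pairs each. So $\Cong(A)$ is a closed subset of $\{0,1\}^{A\times A}$. The induced \emph{patch topology} is compact Hausdorff, the $U_{a,b}$ are open and closed in it, and pullback maps are continuous for it. This gives the first claim.

Specializations lift along any closed map. Conversely, assume that they lift and that $\varphi$ is quasi-compact. We may assume that $X$ is affine and that $Y$ is a finite union of affine opens. The image $Z'$ of a closed set $Z\subset\til Y$ is then patch compact and stable under specialization. If $\fp$ is in the closure of $Z'$, the sets $Z'\cap U_{a,b}$ with $(a,b)\notin\fp$ have the finite intersection property. A point in all of them is contained in $\fp$, so $\fp\in Z'$.
\end{proof}

\subsection{Charts and test diagrams}\label{sub:charts}
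Let $K$ be a pointed group and $\eta:\MSpec K\to Y$ a morphism. We write $[\eta]\in\til Y$ for the image of the trivial congruence. A \emph{chart of $\eta$} is an affine open $U\subset Y$ that contains the image of $\eta$. We write $N_U\subset K$ for the image of $\Gamma U$. If $Y$ lies over $\MSpec A$, we write $\bar A\subset N_U$ for the image of $A$. The following facts are immediate, for any fixed affine open covering of $Y$.
\begin{itemize}
\item Every $\fq\in\til Y$ is of the form $[\eta]$ with $K=k(\fq):=\Frac(\Gamma U/\fq)$.
\item The closure of $[\eta]$ is the union of the sets $\Cong(N_U)$, where $U$ runs through the charts in the covering.
\item Let $R\subset K$ be a submonoid. Every extension of $\eta$ to $\MSpec R$ factors through a chart in the covering. An extension into $U$ exists if and only if $N_U\subset R$, and it is then unique.
\end{itemize}

A submonoid $V\subset K$ is a \emph{valuation monoid} of $K$ if it contains $a$ or $a^{-1}$ for every $a\in K^\times$. A \emph{test diagram} for $\varphi$ is a commutative square
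\[
\begin{tikzcd}[column sep=60pt]
\MSpec K\ar[r,"\eta"]\ar[d]&Y\ar[d,"\varphi"]\\
\MSpec V\ar[r,"\nu"']\ar[ur,dashed]&X
\end{tikzcd}
\]
with such a $V$, and a \emph{lift} is a dashed arrow that makes both triangles commute. The \emph{centre} of the diagram is the point $\nu(\fm_V)$. Since $\nu$ factors through an affine open, we may assume that $X$ is affine when we study lifts. Then every extension of $\eta$ to $\MSpec V$ is a lift, so a lift exists if and only if $N_U\subset V$ for some chart $U$. Existence and uniqueness of lifts are both stable under base change.

\section{Cones}\label{sec:cones}

In this section, we prove the lemma on which our criteria rest. A \emph{cone} in a $\Q$-vector space is a subset that contains $0$ and is stable under addition and under multiplication by $\Q_{\ge0}$. A subspace of an ordered vector space is \emph{convex} if it contains, with any two elements, all elements between them. Neither the dimension nor the number of generators of a cone is assumed to be finite.

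\begin{lemma}\label{lem:cone}
Let $E$ be a $\Q$-vector space, $C_0\subset E$ a cone and $g_1,\dots,g_r\in E$ with $r\ge1$. Let $C=C_0+\sum_i\Q_{\ge0}\,g_i$ and assume that $-g_i\notin C$ for all $i$. Then there is a linear surjection $\psi:E\to E'$ with the following properties.
\begin{enumerate}
\item There is a total order on $E'$ with $E'_{\ge0}=\psi(C)$, and $\psi(g_i)>0$ for all $i$.
\item Either $\psi(C_0)=E'_{\ge0}$, or there is an element $u>0$ such that $\Q u$ is convex,
\[
\psi(C_0)+\Q_{\ge0}\,u=E'_{\ge0}\qquad\text{and}\qquad\psi(C_0)\cap\Q u=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Zorn's lemma, there is a subspace $H$ that is maximal with the property that $-g_i\notin C+H$ for all $i$. Let $\psi$ be the projection to $E/H$, and replace all data by their images. Then $-g_i\notin C$ for all $i$, while for every $h\ne0$ there is an $i$ with $-g_i\in C+\Q h$.

Let $h\ne0$. It cannot lie in $C\cap-C$, since this would give $C+\Q h=C$. Write $-g_i=c+\lambda h$ with $c\in C$. Then $\lambda\ne0$ and $-\lambda h=g_i+c\in C$. So exactly one of $h$ and $-h$ lies in $C$, which proves (1).

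Choose a minimal set $J$ of indices with $C=C_0+\sum_{j\in J}\Q_{\ge0}\,g_j$. If $J$ is empty, we are done. Let $j\in J$, and let $C_j$ be the cone generated by $C_0$ and the $g_l$ with $l\in J-\{j\}$. By minimality, $g_j\notin C_j$. We claim that $\Q g_j$ is convex. Suppose that $0\le p\le g_j$, and write
\[
p=c+ag_j,\qquad g_j-p=c'+bg_j
\]
with $c,c'\in C_j$ and $a,b\in\Q_{\ge0}$. Then $(1-a-b)g_j=c+c'\in C_j$, so $1-a-b\le0$. Hence $c+c'\le0$, which forces $c=0$ and $p\in\Q g_j$. This proves the claim.

If $J$ contained two indices $j\ne l$, say with $g_l\le g_j$, then $g_l$ would be a positive multiple of $g_j$, contrary to minimality. So $J=\{j\}$, and $u=g_j$ has the required properties, since $u\notin C_0\subset C$.
\end{proof}

For a cone $C$, we write $\Fun[C]=\{0\}\cup\{t^c\mid c\in C\}$ for the associated pointed monoid. If $E$ is totally ordered, then $\Fun[E_{\ge0}]$ is a valuation monoid of $\Fun[E]$. A homomorphism $v:K^\times\to E$ turns a morphism $\eta:\MSpec K\to Y$ into a morphism $\eta_v:\MSpec\Fun[E]\to Y$ with the same charts.

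\section{Closed morphisms}\label{sec:closed}

In this section, we single out the test diagrams that detect closed morphisms.

\begin{df}
A test diagram with centre $x$ is \emph{integral} if $K^\times$ is torsion free and every element of $V$ has a positive power in the image of $\mathcal O_{X,x}\to V$.
\end{df}

\begin{lemma}\label{lem:centre}
Consider an integral test diagram with $X=\MSpec A$ and centre $x$. If $U$ is a chart such that $N_U$ has a prime ideal over $x$, then $N_U\subset V$. In particular, the diagram has a lift.
\end{lemma}

\begin{proof}
Let $Q\subset N_U$ be a prime ideal over $x$, and suppose that $b\in N_U-V$. Then $b^{-1}\in\fm_V$, so $b^{-n}=\bar a/\bar s$ for some $n\ge1$, $a\in x$ and $s\in A-x$. Thus $\bar s=\bar ab^n\in Q$, which contradicts $s\notin x$.
\end{proof}

\begin{thm}\label{thm:closed}
A quasi-compact morphism $\varphi:Y\to X$ is closed if and only if every integral test diagram has a lift.
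\end{thm}

\begin{proof}
We may assume that $X=\MSpec A$, and we fix a finite affine open covering of $Y$.

Let $\varphi$ be closed, and consider an integral test diagram with centre $x$. The map $\chi_x:A\to\Fun$ factors through $V$, so $\tilde\varphi([\eta])$ specializes to $\tau(x)$. This specialization lifts to a point of $\Cong(N_U)$ for some chart $U$. The nullideal of this point lies over $x$, and Lemma \ref{lem:centre} applies.

Conversely, assume that integral test diagrams have lifts. By Lemma \ref{lem:specialization}, we have to lift specializations. Let $\fq=[\eta]\in\til Y$ with $K=k(\fq)$, and let $U_1,\dots,U_r$ be the charts of $\eta$ in the covering. A specialization $\fp'$ of $\tilde\varphi(\fq)$ is a prime congruence of $\bar A$. It is given by a prime ideal $P$ of $\bar A$ and a subgroup $H$ of $\bar A_P^\times$. Let $N_i\subset K$ be the localization of $N_{U_i}$ at $\bar A-P$.

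Suppose that, for some $i$, no element of $P$ is a unit of $N_i$. Then $\bar A_P\cap N_i^\times=\bar A_P^\times$. Hence the congruence kernel of $N_{U_i}\to(N_i^\times/H)\cup\{0\}$ restricts to $\fp'$ on $\bar A$, and it is the required specialization of $\fq$.

Otherwise there are nonzero $p_i\in P$ with $p_i^{-1}\in N_i$ for $i=1,\dots,r$. Let $E=K^\times\otimes\Q$, let $C_0$ be the cone generated by the image of $\bar A_P-\{0\}$, and let $g_i\in C_0$ be the image of $p_i$. If $-g_i$ were in $C_0$, then a negative power of $p_i$ would lie in $\bar A_P$, which is impossible. So Lemma \ref{lem:cone} gives a homomorphism $v:K^\times\to E'$ to a totally ordered vector space such that $v(p_i)>0$ and such that $E'_{\ge0}$ is the cone generated by $v(\bar A_P-\{0\})$. In particular, $v$ vanishes on $\bar A-P$. Therefore $\eta_v$ and $\Fun[E'_{\ge0}]$ form an integral test diagram. It has a lift, so $v\ge0$ on $N_{U_i}-\{0\}$ for some $i$, and hence on $N_i-\{0\}$. This contradicts $v(p_i^{-1})<0$.
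\end{proof}

\section{Universally closed morphisms}\label{sec:uc}

In this section, we prove Theorem \ref{A} and show that its hypotheses are sharp.

\subsection{Two kinds of test diagrams suffice}

\begin{df}
A test diagram is \emph{vertical} if $V=\Fun[\Q_{\ge0}]$, if $K=\Fun[\Q]$ and if $\nu$ factors through $\MSpec\Fun$.
\end{df}

Thus the vertical test diagrams have lifts if and only if, for every $x\in X$, every morphism $\MSpec\Fun[\Q]\to Y_x$ extends to $\MSpec\Fun[\Q_{\ge0}]$.

\begin{prop}\label{prop:key}
Let $\varphi:Y\to X$ be quasi-compact. If all integral and all vertical test diagrams have lifts, then every test diagram has a lift.
\end{prop}

\begin{proof}
We may assume that $X=\MSpec A$, and we fix a finite affine open covering of $Y$. Suppose that some test diagram has no lift. Let $U_1,\dots,U_r$ be the charts of $\eta$ in the covering, and choose $f_i\in N_{U_i}-V$ for each $i$.

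The totally ordered group $K^\times/V^\times$ embeds into the ordered vector space $(K^\times/V^\times)\otimes\Q$. In this space, the images of the elements of $\bar A-\{0\}$ are nonnegative, and the images $g_i$ of the $f_i^{-1}$ are positive. We apply Lemma \ref{lem:cone} to the $g_i$ and to the cone generated by $\bar A-\{0\}$. We obtain a totally ordered vector space $E$ and a homomorphism $v:K^\times\to E$ with
\[
v(f_i)<0\qquad\text{for }i=1,\dots,r,
\]
such that the cone $C_0\subset E_{\ge0}$ generated by $v(\bar A-\{0\})$ satisfies one of the two alternatives of the lemma. Put $E_0=0$ in the first case and $E_0=\Q u$ in the second, and let $R=E_{\ge0}+E_0$. Since $E_0$ is convex, we have in both cases
\[
R=C_0+E_0,\qquad R\cap-R=E_0,\qquad C_0\cap E_0=0.
\]

We first use an integral test diagram. The cone $R/E_0$ defines a total order on $E/E_0$, and it is the image of $C_0$. So $\Fun[R/E_0]$ and the morphism $\MSpec\Fun[E/E_0]\to Y$ induced by $\eta_v$ form an integral test diagram. It has a lift, which means that $v(N_{U_i}-\{0\})\subset R$ for some $i$. Hence $\eta_v$ extends to a morphism
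\[
\theta:\ \MSpec\Fun[R]\longrightarrow Y.
\]
Since $v(f_i)$ is negative and lies in $R$, we must have $E_0=\Q u$.

Next we use a vertical test diagram. As $\Q u$ is the group of invertible elements of $R$, there is a morphism $\rho:\Fun[R]\to\Fun[\Q]$ that sends $t^{\lambda u}$ to $t^\lambda$ and all other elements to $0$. Let $\zeta=\theta\circ\rho^*:\MSpec\Fun[\Q]\to Y$. Because $C_0\cap\Q u=0$, the image of $A$ in $\Fun[\Q]$ is $\{0,1\}$. So $\zeta$ belongs to a vertical test diagram, and it extends to a morphism $\MSpec\Fun[\Q_{\ge0}]\to U$ for a member $U$ of the covering.

The image of $\rho^*$ is the closed point of $\MSpec\Fun[R]$. Therefore all of $\theta$ factors through $U$. It follows that $U$ is a chart of $\eta$, say $U=U_j$, and that $v(f_j)\in R$. Since also $-v(f_j)\in R$, we get $v(f_j)=\lambda u$ with $\lambda<0$. Thus the image of $\Gamma U_j$ under $\zeta$ contains $t^\lambda$. This is impossible, because $\zeta$ extends to $\MSpec\Fun[\Q_{\ge0}]\to U_j$.
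\end{proof}

\subsection{Lifts from a single base change}

We write $\A^1=\MSpec\Fun[t]$.

\begin{lemma}\label{lem:line}
Let $F$ be a monoid scheme such that $F\times\A^1\to\A^1$ is closed. Then every morphism $\eta:\MSpec\Fun[\Q]\to F$ extends to $\MSpec\Fun[\Q_{\ge0}]$.
\end{lemma}

\begin{proof}
Together with the inclusion $\Fun[t]\subset\Fun[\Q]$, the morphism $\eta$ defines a point of the congruence space of $F\times\A^1$. This point lies over the trivial congruence of $\Fun[t]$, which specializes to the congruence generated by $(t,0)$. Lifting this specialization, we find a chart $U$ of $\eta$ such that $t$ is not a unit of the submonoid of $\Fun[\Q]$ generated by $N_U$ and $t$. Then $N_U$ contains no $t^\lambda$ with $\lambda<0$.
\end{proof}

\begin{lemma}\label{lem:integers}
If $\varphi_\Z$ is a closed map, then all integral and all vertical test diagrams for $\varphi$ have lifts.
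\end{lemma}

\begin{proof}
We may assume that $X=\MSpec A$. Consider a test diagram and a monoid embedding of $K$ into a field $\Omega$. For a submonoid $N\subset K$, let $\Z\langle N\rangle$ be the subring of $\Omega$ generated by $N$. The morphism $\Spec\Omega\to Y_\Z$ defines a point whose closure is the union of the $\Spec\Z\langle N_U\rangle$ over the charts $U$ of $\eta$. The closure of its image in $X_\Z$ is $\Spec\Z\langle\bar A\rangle$. As $\varphi_\Z$ is closed, every prime ideal of $\Z\langle\bar A\rangle$ is the contraction of a prime ideal of some $\Z\langle N_U\rangle$.

If the diagram is integral with centre $x$, then the group ring of $K^\times$ is a domain, and we let $\Omega$ be its fraction field. Then $\Z\langle\bar A\rangle=\Z[\bar A]$, and $\chi_x$ induces a ring homomorphism $\Z[\bar A]\to\Z$. A prime ideal of $\Z\langle N_U\rangle$ over its kernel meets $N_U$ in a prime ideal over $x$. Now apply Lemma \ref{lem:centre}.

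If the diagram is vertical, we embed $\Fun[\Q]$ into $\Omega=\mathbb R$ by $t^\lambda\mapsto2^\lambda$. Then $\Z\langle\bar A\rangle=\Z$, so $2$ is a non-unit of some $\Z\langle N_U\rangle$. This $N_U$ contains no $t^\lambda$ with $\lambda<0$.
\end{proof}

\subsection{Quasi-compactness}

The proof of the first lemma is an adaptation of Poonen's argument in \cite[Tag 04XU]{Stacks}.

\begin{lemma}\label{lem:complete-qc}
A complete monoid scheme $F$ is quasi-compact.
\end{lemma}

\begin{proof}
Let $F=\bigcup_{i\in I}F_i$ be an open covering and $S=\MSpec\Fun[t_i\mid i\in I]$. For $J\subset I$, let $s_J\in S$ be the point at which $t_i$ takes the value $1$ for $i\in J$ and the value $0$ otherwise. Let $O=\bigcup_iF_i\times D(t_i)\subset F\times S$, and let $Z\subset\til S$ be the image of the complement of $\til O$. Then $Z$ is closed and $\tau(s_I)\notin Z$. So some finite intersection of sets $U_{a,b}$ contains $\tau(s_I)$ and misses $Z$. Let $J$ be the finite set of indices of the variables that occur in these $a$ and $b$. The intersection contains $\tau(s_J)$ as well. Hence, for every $y\in F$, the morphism $(\chi_y,\chi_{s_J})$ factors through $O$, and so $y\in F_j$ for some $j\in J$.
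\end{proof}

\begin{lemma}\label{lem:fibres-qc}
A closed morphism $\varphi:Y\to X$ with quasi-compact fibres is quasi-compact.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine. Let $x\in X$. By Lemma \ref{lem:immersion}, there is a quasi-compact open $W_x\subset Y$ with $\tilde\varphi^{-1}(\tau(x))\subset\til{W_x}$. Since $\tilde\varphi$ is closed, $\tau(x)$ has an open neighbourhood $O_x$ with $\tilde\varphi^{-1}(O_x)\subset\til{W_x}$. Every point of $\til X$ specializes to a closed point, so the $O_x$ cover $\til X$. Finitely many of them suffice by Lemma \ref{lem:specialization}, and the corresponding $W_x$ cover $Y$.
\end{proof}

\begin{lemma}\label{lem:line-qc}
Assume that $F\times\A^1\to\A^1$ is closed. If $F$ is locally of finite type over $\Fun$, or a countable union of affine opens, then $F$ is quasi-compact.
\end{lemma}

\begin{proof}
Suppose not. We first find a locally finite sequence $(Z_n)_{n\ge1}$ of nonempty closed subsets of $\til F$. In the first case, $F$ is infinite and is covered by finite open sets, and we take $Z_n=\{\tau(y_n)\}$ for distinct points $y_n$. In the second case, $F$ is an increasing union of proper open subsets $F_n$, and we take $Z_n=\til F-\til{F_n}$.

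The set
\[
Z=\bigcup_{n\ge1}\til\pr_1^{\,-1}(Z_n)\cap\til\pr_2^{\,-1}(V_{t^n,1})
\]
is closed in the congruence space of $F\times\A^1$. Its image in $\Cong(\Fun[t])$ misses the trivial congruence. The image contains the prime congruence $\fp_n$ generated by $(t^n,1)$: choose $y$ with $\tau(y)\in Z_n$, and pair $\chi_y$ with the map from $\Fun[t]$ to the pointed group $\Fun[t]/\fp_n$. For $a\ne b$ in $\Fun[t]$, we have $\fp_n\in U_{a,b}$ for all large $n$. So the trivial congruence is in the closure of the image of $Z$, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For every morphism $\varphi:Y\to X$, conditions (1)--(5) of Theorem \ref{A} are equivalent. They imply that $\varphi_\Z$ is universally closed. Quasi-compactness can be omitted from (4) if $\varphi$ is locally of finite type or if $Y$ is a countable union of affine opens.
\end{thm}

\begin{proof}
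It is clear that (1) implies (2).

Assume (2). By Lemmas \ref{lem:complete-qc} and \ref{lem:fibres-qc}, $\varphi$ is quasi-compact. Integral test diagrams have lifts by Theorem \ref{thm:closed}, and vertical ones by Lemma \ref{lem:line}. So (3) follows from Proposition \ref{prop:key}.

Condition (3) is stable under base change and implies closedness by Theorem \ref{thm:closed}. So (3) implies (1). Thus (1), (2) and (3) are equivalent, and they imply (4).

Assume that $Y\times\A^1\to X\times\A^1$ is closed. The zero section $X\to X\times\A^1$ and the morphisms $\chi_x\times\mathrm{id}:\A^1\to X\times\A^1$ are closed immersions. By Lemma \ref{lem:immersion}, $\varphi$ and all projections $Y_x\times\A^1\to\A^1$ are closed. Under either of the two additional hypotheses, $\varphi$ is therefore quasi-compact, by Lemmas \ref{lem:line-qc} and \ref{lem:fibres-qc}. Whenever $\varphi$ is quasi-compact, Theorem \ref{thm:closed}, Lemma \ref{lem:line} and Proposition \ref{prop:key} give (3).

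Condition (5) implies (3) by Lemma \ref{lem:integers} and Proposition \ref{prop:key}. Conversely, assume (3). A valuation ring is a valuation monoid of its fraction field. Hence the quasi-compact morphism $\varphi_\Z$ satisfies the existence part of the valuative criterion for schemes; cf.\ \cite[Theorem 8.9]{CHWW}. It is therefore universally closed (\cite[Tag 01KF]{Stacks}), and (5) holds.
\end{proof}

\begin{cor}\label{cor:complete}
A monoid scheme $F$ is complete if and only if it is quasi-compact and every morphism $\MSpec\Fun[\Q]\to F$ extends to $\MSpec\Fun[\Q_{\ge0}]$.
\end{cor}

\begin{proof}
The morphism $F\to\MSpec\Fun$ is always closed, because $\Cong(\Fun)$ is a point. Now combine Theorem \ref{thm:closed}, Proposition \ref{prop:key} and Theorem \ref{thm:main}.
\end{proof}

Neither half of condition (2) suffices. The morphism $\A^1\to\MSpec\Fun$ is closed, and the open immersion $D(t)\to\A^1$ has complete fibres, but neither is universally closed. The next example shows that quasi-compactness is needed in (3), (4) and (5).

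\begin{ex}\label{ex:long}
Let $\mathcal S$ be any set of monoid schemes. We construct a monoid scheme $Y$ that is not complete, although all test diagrams have lifts, $Y_\Z\to\Spec\Z$ is closed, and $Y\times S\to S$ is closed for all $S\in\mathcal S$.

Let $\kappa$ be an uncountable regular cardinal that exceeds the cardinality of $\til S$ for all $S\in\mathcal S$. For $\alpha<\kappa$, let $A_\alpha=\{0\}\cup\{e_\beta\mid\beta\le\alpha\}$ with $e_\beta e_\gamma=e_{\min(\beta,\gamma)}$. Then $A_\alpha[e_\beta^{-1}]=A_\beta$. So the $Y_\alpha=\MSpec A_\alpha$ form a strictly increasing chain of open subschemes of a monoid scheme $Y=\bigcup_{\alpha<\kappa}Y_\alpha$. It is not quasi-compact, hence not complete.

Every map from $A_\alpha$ to a pointed group has image $\{0,1\}$. Thus all test diagrams for $Y$ and for $Y_\alpha$ have lifts, and $Y_\alpha$ is complete. Let $Z$ be closed in the congruence space of $Y\times S$. The images in $\til S$ of the parts of $Z$ over the $Y_\alpha$ are closed and increase with $\alpha$. By the choice of $\kappa$, they become constant. So the image of $Z$ is closed. The same argument applies to $Y_\Z\to\Spec\Z$.
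\end{ex}

\section{Separated morphisms}\label{sec:separated}

In this section, we prove Theorem \ref{B} and give the counterexample announced in the introduction.

\subsection{Closed diagonals}
We say that $\varphi$ \emph{has closed diagonal} if the image of $\tilde\Delta_\varphi$ is closed in the congruence space of $Y\times_XY$.

\begin{thm}\label{thm:diagonal}
For every morphism $\varphi:Y\to X$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ has closed diagonal;
\item $\Delta_\varphi$ is universally closed;
\item $\varphi$ is quasi-separated and every test diagram has at most one lift;
\item $\varphi_\Z$ is separated.
\end{enumerate}
\end{thm}

\begin{proof}
The map $\tilde\Delta_\varphi$ has the continuous left inverse $\til\pr_1$, so it is an embedding. Thus (1) says that $\Delta_\varphi$ is closed. The fibre of $\Delta_\varphi$ over $(\chi_y,\chi_{y'})$ is the equalizer of $\chi_y$ and $\chi_{y'}$. It is empty or $\MSpec\Fun$, and hence complete. By Theorem \ref{thm:main}, (1) is equivalent to (2).

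A test diagram for $\Delta_\varphi$ is a test diagram for $\varphi$ together with two lifts, and it has a lift exactly when these two agree. So (2) is equivalent to (3), again by Theorem \ref{thm:main}.

The diagonal of $\varphi_\Z$ is $(\Delta_\varphi)_\Z$. It is an immersion, so $\varphi_\Z$ is separated if and only if $(\Delta_\varphi)_\Z$ is a closed map. In this case $(\Delta_\varphi)_\Z$ is quasi-compact, and so is $\Delta_\varphi$. Hence (2) is equivalent to (4), by condition (5) of Theorem \ref{A}.
\end{proof}

\begin{ex}\label{ex:cycle}
For $i=1,2$, let $U_i=\MSpec\Fun[x_i,y_i]/\langle x_iy_i\rangle$. It consists of a closed point and the two open points $D(x_i)=\MSpec\Fun[x_i^{\pm1}]$ and $D(y_i)=\MSpec\Fun[y_i^{\pm1}]$. Glue $U_1$ and $U_2$ along their open points via $x_2=x_1^{-1}$ and $y_2=y_1^{-1}$. The result $Y$ is a union of two projective lines that meet in two points. It is of finite type over $\Fun$, and it is quasi-separated since it has only four points.

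Every test diagram for $Y\to\MSpec\Fun$ has exactly one lift. Indeed, if $\eta$ hits the closed point of $U_i$, then $U_i$ is the only chart among $U_1,U_2$, and $N_{U_i}=\{0,1\}$. If $\eta$ hits $D(x_1)$ and sends $x_1$ to $g$, then it extends into $U_1$ if and only if $g\in V$, and into $U_2$ if and only if $g^{-1}\in V$. When both hold, the two extensions factor through $D(x_1)$ and agree. The case of $D(y_1)$ is the same. By Theorem \ref{thm:diagonal}, $Y$ has closed diagonal.

However, $\Delta^{-1}(U_1\times U_2)=U_1\cap U_2$ consists of two isolated points, so it is not affine. Hence $\Delta$ is not a closed immersion, and $Y$ is neither separated nor proper.
\end{ex}

\begin{rem}
This example contradicts Theorems 7.6, 7.7 and 8.2 of \cite{LR}, that is, Theorem C and the last two cases of Theorem D there. The step that fails is \cite[Lemma 7.3]{LR}, which asserts that the closure of the image of $\tilde\Delta$ is a vanishing set. Over $U_1\times U_2$, the image is the closed set $V_{x_1x_2,1}\cup V_{y_1y_2,1}$. It projects onto two isolated points, so it is not the congruence space of a quotient monoid. The same pair of axes is used in \cite[Remark 7.5]{LR} to produce a locally closed immersion with closed image that is not a closed immersion.
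\end{rem}

\subsection{The valuative criterion for separated morphisms}

Let $T=\MSpec(\Fun\times\Fun)$. It has one closed point and two open points, which correspond to the two projections $\Fun\times\Fun\to\Fun$.

\begin{df}
A \emph{split diagram} for $\varphi:Y\to X$ is a commutative square
\[
\begin{tikzcd}[column sep=60pt]
\MSpec\Fun\amalg\MSpec\Fun\ar[r]\ar[d]&Y\ar[d,"\varphi"]\\
T\ar[r]&X
\end{tikzcd}
\]
whose left arrow is the inclusion of the open points. Lifts are defined as for test diagrams.
\end{df}

\begin{thm}\label{thm:separated}
For every morphism $\varphi:Y\to X$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is separated;
\item $\varphi$ is quasi-separated, and every test diagram and every split diagram has at most one lift;
\item $\varphi$ has closed diagonal, and $U_1\cap U_2$ is affine for all affine opens $U_1,U_2\subset Y$ that map into a common affine open of $X$.
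\end{enumerate}
If $\Gamma U$ is integral for all nonempty affine opens $U\subset Y$, then $\varphi$ is separated if and only if it has closed diagonal.
\end{thm}

\begin{proof}
For $U_1,U_2$ as in (3), we write $S=U_1\times_XU_2$ and $W=U_1\cap U_2=\Delta_\varphi^{-1}(S)$. The affine opens $S$ cover $Y\times_XY$.

Assume (1). Then $\varphi$ has closed diagonal by Lemma \ref{lem:immersion}, and by Theorem \ref{thm:diagonal} it remains to treat split diagrams. Two lifts of a split diagram define a morphism $T\to S$ for some $S$. Both components of $\Gamma S\to\Fun\times\Fun$ factor through the surjection $\Gamma S\to\Gamma W$, so the map itself does. Hence $T\to S$ factors through the diagonal, and the two lifts agree. This proves (2).

Assume (2). Then $\varphi$ has closed diagonal and $W$ is quasi-compact. Let $z,z'\in W$. For $i=1,2$, the map $(\chi_z,\chi_{z'}):\Gamma U_i\to\Fun\times\Fun$ defines a morphism $T\to U_i$. These two morphisms are lifts of the same split diagram, so they agree and factor through $W$. The image of the closed point of $T$ is a common specialization of $z$ and $z'$ in $W$. Now cover $W$ by finitely many affine opens. Their closed points have a common specialization in $W$, and a member of the covering that contains it is all of $W$. This proves (3).

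Assume (3). We have to show that $\Gamma S\to\Gamma W$ is surjective, and we may assume that $W\ne\emptyset$. As $W$ is an affine open of $U_1$, we have $\Gamma W=\Gamma U_1[h^{-1}]$ for some $h$. It suffices to show that $h^{-1}$ is in the image of $\Gamma S$. Let $G=\Gamma W/\fm_{\Gamma W}$, and let $N\subset G$ be the image of $\Gamma S$. The congruence kernel of $\Gamma S\to G$ lies in the image of $\tilde\Delta_\varphi$. This image is closed, so it contains $\Cong(N)$. On the other hand, $h\otimes1$ lies in the nullideal of no point of the image. Thus $h$ lies in no prime ideal of $N$, and it is a unit of $N$. So some $c\in\Gamma S$ satisfies $hc=1$ in $G$, and therefore in $\Gamma W$. This proves (1).

For the last claim, let $\varphi$ have closed diagonal and $W\ne\emptyset$. Let $K=\Frac\Gamma U_1$. The generic point $\eta:\MSpec K\to U_1$ lies in $W$, and $[\eta]$ is dense in $\til W$. The closed set $\tilde\Delta_\varphi(\til W)\subset\til S$ is therefore equal to $\Cong(N)$, where $N$ is the image of $\Gamma S$ in $K$. Hence $\Delta_\varphi(W)=\MSpec N$ has a point to which all its points specialize. Applying $\pr_1$, we see that the same holds for $W$. So $W$ is affine, and (3) holds.
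\end{proof}

In particular, the criteria for separatedness in \cite{LR} do hold for toric monoid schemes.

\section{Proper morphisms}\label{sec:proper}

In this section, we collect the consequences for proper morphisms and prove Theorem \ref{C}.

\subsection{The valuative criterion of properness}

Theorems \ref{thm:main} and \ref{thm:separated} give the following at once.

\begin{cor}\label{cor:proper}
For every morphism $\varphi:Y\to X$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is proper;
\item $\varphi$ is of finite type and quasi-separated, every test diagram has exactly one lift, and every split diagram has at most one lift;
\item $\varphi$ is separated, locally of finite type and closed, and its fibres are complete;
\item $\varphi$ is separated and locally of finite type, and $Y\times\A^1\to X\times\A^1$ is closed.\qed
\end{enumerate}
\end{cor}

\begin{ex}
A morphism of finite type with unique lifts need not be quasi-separated, so this condition is also missing from \cite[Theorem 8.2]{LR}. Let $A$ be the monoid freely generated by idempotents $e_1,e_2,\dots$ and $X=\MSpec A$. The open subset $W=\bigcup_nD(e_n)$ is not quasi-compact. Let $Y$ consist of two copies of $X$ glued along $W$. Then $Y\to X$ is of finite type and not quasi-separated. Every map from $A$ to a valuation monoid has image $\{0,1\}$, so all morphisms from $\MSpec V$ to $X$ or $Y$ are constant. It follows that every test diagram has exactly one lift.
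\end{ex}

\subsection{Topological characterization of proper morphisms}

An \emph{immediate specialization} of a point $\fq$ is a specialization $\fq'\ne\fq$ such that no third point lies between $\fq$ and $\fq'$. Recall that $\fq$ is \emph{free} if its closure is infinite and all its immediate specializations are closed points.

\begin{thm}\label{thm:topological}
Let $\varphi:Y\to X$ be a morphism for which every test diagram has at most one lift. Then $\varphi$ is universally closed if and only if
\begin{enumerate}
\item $\tilde\varphi$ is a closed map;
\item the fibres of $\tilde\varphi$ over closed points are quasi-compact; and
\item every free point of such a fibre specializes to at least three closed points.
\end{enumerate}
If $\varphi$ is locally of finite type, then ``free point'' can be replaced by ``point with infinite closure''.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and Lemmas \ref{lem:immersion} and \ref{lem:complete-qc}, it suffices to show that a quasi-compact fibre $F=Y_x$ is complete if and only if $\til F$ satisfies (3). Note that test diagrams for $F$ have at most one lift.

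For $\fq=[\eta]\in\til F$, let $Z$ be the closure of $\fq$, let $y=\pi(\fq)$ and $L=k(\fq)^\times$. The points of $Z_0=Z\cap\pi^{-1}(y)$ correspond to the subgroups of $L$, ordered by inclusion. The trivial subgroup corresponds to $\fq$. The subgroup $L$ corresponds to $\tau(y)$, the only closed point in $Z_0$.

Assume that $F$ is complete and that $\fq$ is free. We claim that $L$ is not a torsion group. Otherwise $N_U=k(\fq)$ for every chart $U$, so $Z=Z_0$, and $L$ is infinite. A subgroup of prime order is then an immediate specialization of $\fq$ that is not closed, a contradiction. If $F$ is locally of finite type, then $L$ is finitely generated, and the claim follows already from $Z$ being infinite.

Thus there is a nonzero homomorphism $v:L\to\Q$. By Corollary \ref{cor:complete}, the morphisms $\eta_v$ and $\eta_{-v}$ extend to $\MSpec\Fun[\Q_{\ge0}]$. Let $z^+$ and $z^-$ be the images of the closed point under these extensions. Then $\tau(z^+)$ and $\tau(z^-)$ lie in $Z$. Let $U$ be an affine open that contains $z^+$. The set $N_U-\{0\}$ generates $L$, and $v\ge0$ on it, so $v(b)>0$ for some $b\in N_U-\{0\}$. This element vanishes at $z^+$ but not at $y$, so $z^+\ne y$. By symmetry, $z^-\ne y$. Moreover $z^-\notin U$, since otherwise $v\le0$ on $N_U-\{0\}$. So $Z$ contains three closed points.

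Conversely, assume that $F$ is not complete. By Corollary \ref{cor:complete}, there is a morphism $\eta:\MSpec\Fun[\Q]\to F$ such that every $N_U$ contains some $t^\lambda$ with $\lambda<0$. Let $\fq=[\eta]$. Then $L$ is a nontrivial subgroup of $\Q$, so $Z_0$ is infinite and contains no immediate specialization of $\fq$.

A submonoid of $(\Q,+)$ with elements of both signs is a group. So for every chart $U$ there are two cases. Either $N_U$ is a pointed group, and $\Cong(N_U)=Z_0$. Or $N_U\subset\Fun[\Q_{\le0}]$, and then its only prime ideals are $\{0\}$ and $N_U-\{1\}$. In the second case, $\Cong(N_U)=Z_0\cup\{\tau(z)\}$, where $z$ is the image of the closed point under an extension of $\eta$ to $\MSpec\Fun[\Q_{\le0}]$. There is at most one such extension, so $z$ does not depend on $U$. Hence $\fq$ is free, and its closure has at most two closed points.
\end{proof}

\begin{ex}\label{ex:double}
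The uniqueness of lifts cannot be omitted. The projective line and the affine line with doubled origin are both glued from two copies of $\A^1$ along $D(t)$, the first via $t\mapsto t^{-1}$ and the second via the identity. Inversion fixes every subgroup of $\Z$, so it acts trivially on $\Cong(\Fun[t^{\pm1}])$. The two congruence spaces are therefore homeomorphic. By Corollary \ref{cor:complete}, the projective line is complete and the line with doubled origin is not.
\end{ex}

\appendix

\section{Weak congruence spaces}\label{sec:weak}

Following \cite[Appendix A]{LR}, a congruence $\fc$ on $A$ is \emph{weak prime} if the nonzero elements of $A/\fc$ form a multiplicative subset. The space $\Cong^w(A)$ of weak primes has the topology generated by the sets $U_{a,b}$. We restrict ourselves to affine morphisms between affine monoid schemes, which is enough to answer the question of \cite[Remark A.1]{LR}.

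Let $\varphi:\MSpec B\to\MSpec A$ be a morphism. We call it \emph{weakly closed} if $\Cong^w(B)\to\Cong^w(A)$ is a closed map, and \emph{universally weakly closed} if this holds after every base change $A\to A'$. The proof of Lemma \ref{lem:specialization} applies verbatim to weak primes. So $\varphi$ is weakly closed if and only if the following holds: for every weak prime $\fq$ of $B$ with pullback $\fp$, every weak prime of $A/\fp$ is the restriction of a weak prime of $B/\fq$.

\begin{thm}\label{thm:weak}
Let $\varphi:\MSpec B\to\MSpec A$ be a morphism.
\begin{enumerate}
\item If $\varphi$ is weakly closed, then it is closed.
\item The morphism given by $\Fun[t^2,t^3]\subset\Fun[t]$ is proper, but not weakly closed.
\item The morphism $\varphi$ is universally weakly closed if and only if $A\to B/Q$ is surjective for every prime ideal $Q$ of $B$.
\end{enumerate}
\end{thm}

\begin{proof}
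For (1), consider an integral test diagram with centre $x$, and let $N$ be the image of $B$ in $K$. The map $\chi_x$ defines a weak prime of $\bar A$, which is the restriction of a weak prime of $N$. The nullideal of the latter lies over $x$. Now apply Lemma \ref{lem:centre} and Theorem \ref{thm:closed}.

The morphism in (2) is separated and of finite type. A valuation monoid that contains $g^2$ contains $g$, so all test diagrams have lifts and the morphism is proper. The congruence on $\Fun[t^2,t^3]$ generated by $(t^2,t^3)$ has the classes
\[
\{0\},\qquad\{1\},\qquad\{t^2,t^3\},\qquad\{t^n\mid n\ge4\},
\]
and it is weak prime. It is not a restriction from $\Fun[t]$, where $t^2\sim t^3$ implies $t^3\sim t^4$. So the above condition fails for the trivial congruence $\fq$.

We turn to (3). Assume that all maps $A\to B/Q$ are surjective. This property passes to $A'\to B'=B\otimes_AA'$, because $B'/Q'$ is generated by the images of $A'$ and of $B/Q$, where $Q$ is the pullback of $Q'$. For a weak prime $\fq$ with nullideal $Q$, the monoid $B/\fq$ is a quotient of $B/Q$. So $A/\fp\to B/\fq$ is an isomorphism, and $\varphi$ is weakly closed. The same then holds for all base changes.

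Conversely, suppose that $b\in B/Q$ is not in the image $\bar A$ of $A$. Let $A'=A[x,y,z,w]$, and consider the surjection
\[
B'=B[x,y,z,w]\longrightarrow(B/Q)[x,y],\qquad z\mapsto bx,\quad w\mapsto by.
\]
Its congruence kernel is a weak prime. Let $N\subset(B/Q)[x,y]$ be the image of $A'$, and let $\fd$ be the congruence on $N$ generated by $(x,y)$. This is the equivalence relation generated by the pairs $(nx,ny)$ with $n\in N$. The class of $0$ is $\{0\}$, so $\fd$ is weak prime. The elements of $N$ of degree zero lie in $\bar A$, so $bx$ is not of the form $nx$ or $ny$. Therefore $(bx,by)\notin\fd$. But every congruence of $(B/Q)[x,y]$ that contains $(x,y)$ also contains $(bx,by)$. Hence $\fd$ is not a restriction, and the base change of $\varphi$ to $A'$ is not weakly closed.
\end{proof}

\end{document}
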